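\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{algorithmic,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dualC}{\mathcal{C}^{\perp}}
\newcommand{\alg}[1]{\textnormal{\textsc{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Iterative Quantization Using One Matrix Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the result of Martinian and
Yedidia that duals of sparse graph codes for the binary erasure channel
(BEC) reach the minimum rate for binary erasure quantization (BEQ) with
an efficient iterative algorithm.  We show that the iterative decoder
and the iterative quantizer multiply by the same matrix, one on the left
and the other on the right, so that both are correct by a one-line
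calculation.  Furthermore, we obtain the required codes from two union
bounds, using the fact that redundant checks cost no rate.  Hence the
result needs no degree distributions, no density evolution, and no outer
code with a fast encoder.
\end{abstract}

\section{Introduction}

Codes on sparse graphs correct erasures by a very simple rule: find a
check with one unknown bit, solve for that bit, and repeat.  Martinian
and Yedidia \cite{MY} discovered that the same graphs can compress.
Their main result for the binary erasure quantization (BEQ) problem has
three parts.  First, a code corrects an erasure pattern exactly when its
dual quantizes every source with the complementary pattern.  Second, this
equivalence persists for iterative algorithms, and the iterative
quantizer is correct and fast.  Third, there are efficiently encodable
and decodable linear codes which achieve the rate-distortion function.
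Their quantizer has since been applied to flash memories \cite{EnGad}
and to quantum erasure recovery \cite{GPA}.

Before giving a new proof it is useful to locate the work in the
existing ones.  The first part is a standard rank argument (see also
\cite{KK}), which we only restate briefly.  For the second part,
\cite{MY} tracks reserved variables, matches the two algorithms by an
invariant, and assigns the variables by a backward induction.  The
shortest alternative we know permutes a submatrix to triangular form and
solves by substitution, as in \cite{MWHC,RU}.  Most of the difficulty
lies in the third part, for which \cite{MY} cites capacity achieving
irregular low density parity check (LDPC) codes \cite{OS}.  These need a
designed degree distribution and an asymptotic analysis of the decoder,
by differential equations \cite{LMSS} or by approximation with trees
\cite{LMS}.  Capacity can also be reached by concatenation
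\cite{Forney}.  The version in \cite[Sec.~3]{Gur} uses Gaussian
elimination on short blocks and takes its outer code from Spielman's
recursive construction \cite{Spielman}.

We shorten the second and third parts.  A decoding step and a
quantization step turn out to be the same elementary matrix acting from
opposite sides, so a single calculation proves both algorithms correct.
This is an explicit instance of the transposition principle for linear
algorithms \cite{BLS}.  To obtain codes we borrow the two-stage plan of
concatenation, but we simply stack two sets of checks.  Since quantization
never requires encoding the channel code, Spielman's construction can be
replaced by a plain Gallager matrix \cite{Gallager}.  Since iterative
decoding is optimal when all dual codewords serve as checks
\cite{HT,WA}, Gaussian elimination can be replaced by the iterative rule
itself.  These ingredients are known; our contribution is the short proof
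they combine to give.  Apart from elementary linear algebra, the only
result we quote is Hoeffding's inequality.

We describe the model in Section~\ref{sec:model}.  In
Section~\ref{sec:codes} we state the three parts of the result as
Theorems~\ref{th:opt}, \ref{th:iter} and~\ref{th:exist}, and in
Section~\ref{sec:conc} we comment on the constants.  All proofs are in
Appendix~\ref{app:proofs}.  The separate negative result of \cite{MY},
that LDPC codes themselves quantize poorly, plays no role here.

\section{Quantization Model}
\label{sec:model}

Vectors and matrices are binary, with arithmetic modulo 2.  Channel words
($x$, $y$) are columns, while sources, messages and checks ($z$, $w$, $h$)
are rows.  We write $u_j$ for the $j$th unit column, and $|H|$ for the
number of ones in a matrix $H$.  Running times count operations on bits
and indices, with matrices stored as adjacency lists.

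\subsection{Binary Erasure Quantization}

The source $z$ has $n$ independent samples.  Each is erased with
probability $e$ and is otherwise a fair bit.  Let $S$ be the set of
\emph{unerased} positions, so that each position lies in $S$ with
probability $p=1-e$.  A reconstruction \emph{matches} $z$, or has zero
distortion, if it agrees with $z$ on $S$.  Given $S$, a codebook with
$2^{nR}$ words contains a match with probability at most $2^{nR-|S|}$.
Thus no rate below
\begin{equation}
R_{\mathrm{BEQ}}(0)=1-e=p
\end{equation}
can succeed with probability tending to one.

On the channel side, $S$ denotes the set of \emph{erased} positions of a
BEC with erasure probability $p$ and capacity $1-p$.  With this
convention, complementary erasure patterns are described by the same
set $S$, which has the same distribution in both problems.

\section{Codes For Erasure Quantization}
\label{sec:codes}

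\subsection{Dual Codes}

Let $H$ be a matrix with $n$ columns and no zero row.  Its rows may be
dependent.  It is a parity check matrix for the channel code
$\C=\{x:Hx=0\}$ and a generator matrix for the quantization code
$\dualC=\{wH\}$, and the rates of these two codes sum to one.

We say that a row vector $h$ \emph{isolates} $j$ in a set $T$ if $j$ is
the only position of $T$ where $h$ has a one.  A \emph{stopping set}
\cite{Di} is a nonempty set in which no row of $H$ isolates any position.

\subsection{Optimal Algorithms and Duality}

With unlimited computation, both problems are governed by one submatrix.

\begin{thrm}
\label{th:opt}
For every $H$ and $S$ the following are equivalent.
\begin{enumerate}
\item[(a)] The columns of $H$ indexed by $S$ are linearly independent.
\item[(b)] Every word of $\C$ can be recovered after the positions in $S$
  are erased.
\item[(c)] Every source with unerased set $S$ is matched by a word of
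  $\dualC$.
\end{enumerate}
\end{thrm}

Any decoder errs on a uniformly chosen codeword with probability at least
$1/2$ when (b) fails.  So if the block error probability vanishes, then
(b) and (c) hold with probability tending to one, and we obtain the
following.

\begin{corol}
\label{cor:opt}
If a sequence of linear codes achieves the capacity of the BEC with
erasure probability $1-e$, then the dual codes achieve
$R_{\mathrm{BEQ}}(0)=1-e$ under optimal quantization.
\end{corol}

\subsection{Iterative Algorithms and Duality}

Table~\ref{tab:algs} shows the two iterative algorithms of \cite{MY}, with
their common loop written separately as \alg{Peel}.  In the decoder,
adding $h_ty$ to $y_{j_t}$ replaces that bit by the sum of the other bits
in the check.  In the quantizer, $w_{i_t}$ is the variable which
\cite{MY} reserves for position $j_t$, and the conditional flip sets it
to satisfy that position.  The unreserved variables keep their arbitrary
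initial values.

\begin{table}[htb]
\caption{Iterative decoding and quantization.  Here $h_t$ is row $i_t$ of
$H$, and erased samples are stored as zeros.  Both algorithms fail when
\alg{Peel} does.\label{tab:algs}}
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\small
\alg{Peel}$(H,S)$
\begin{algorithmic}[1]
\FOR{$t=1,\dots,k$, where $k=|S|$}
\STATE Choose any row $i_t$ which isolates a position $j_t$ in
  $S\setminus\{j_1,\dots,j_{t-1}\}$
\STATE If there is no such row, {\bf return} FAIL
\ENDFOR
\end{algorithmic}
\medskip
\alg{Erasure-Decode}$(H,y)$
\begin{algorithmic}[1]
\STATE Run \alg{Peel} on the erased positions of $y$
\STATE For $t=1,\dots,k$: add $h_ty$ to $y_{j_t}$
\STATE {\bf return} $y$
\end{algorithmic}
\medskip
\alg{Erasure-Quantize}$(H,z)$
\begin{algorithmic}[1]
\STATE Run \alg{Peel} on the unerased positions of $z$
\STATE Choose $w$ arbitrarily and set $r=z+wH$
\STATE For $t=k,\dots,1$: if $r_{j_t}=1$, flip $w_{i_t}$ and add $h_t$
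  to $r$
\STATE {\bf return} $w$
\end{algorithmic}
\end{minipage}}
\end{center}
\end{table}

To see the duality, define
\begin{equation}
\label{eq:P}
P_t=I+u_{j_t}h_t,\qquad P=P_k\cdots P_2P_1 .
\end{equation}
Step $t$ of the decoder is $y\mapsto P_ty$, and step $t$ of the quantizer
is $r\mapsto rP_t$.  Hence the decoder computes $Py$ and the quantizer
computes $rP$.  The opposite orders of the two loops are just the two
ways of reading this product.  Both algorithms work because the columns
of $P$ indexed by $S$ are zero.

\begin{thrm}
\label{th:iter}
For any $H$, let $y$ be a word $x\in\C$ with the positions in $S$ erased,
and let $z$ be a source with unerased set $S$.
\begin{enumerate}
\item[(a)] Unless they fail, \alg{Erasure-Decode} returns $x$ and
  \alg{Erasure-Quantize} returns a message $w$ such that $wH$ matches $z$.
\item[(b)] Whatever choices they make, each fails if and only if $S$
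  contains a stopping set.  In particular, one fails if and only if the
  other does.
\item[(c)] Both run in time $O(n+|H|)$.  This is $O(nd)$ when the graph of
  $H$ has maximum degree $d$.
\end{enumerate}
\end{thrm}

Consequently Corollary~\ref{cor:opt} also holds with iterative decoding in
the hypothesis and iterative quantization in the conclusion.

\subsection{Redundant Checks Cost No Rate}

It remains to find a sparse $H$ of rank close to $pn$ for which $S$ rarely
contains a stopping set.  Since the rate depends on the rank of $H$ and
not on its number of rows, we can cut the positions into blocks of
constant length and list \emph{every} check of a good short code on each
block.  This confines stopping sets to a small fraction of the blocks.
A few more checks then exclude all small stopping sets, by a counting
argument in the manner of Gallager \cite{Gallager}.

\begin{lemma}
\label{lem:gal}
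If $g$ divides $n$, there is a $(4n/g)\times n$ matrix with row weight $g$
and column weight $4$ which has no stopping set of size at most
$n/(14g^2)$.
\end{lemma}

\begin{thrm}
\label{th:exist}
For every $e\in[0,1]$ and $\eps>0$ there are constants $c,d>0$ such that,
for all large $n$, some matrix $H$ with $n$ columns and maximum degree at
most $d$ has the following properties.
\begin{enumerate}
\item[(a)] \alg{Erasure-Quantize} matches the random source with
  probability at least $1-\exp(-cn)$.
\item[(b)] The resulting codeword is described by at most $(1-e+\eps)n$
  bits.  Computing these bits from the source and computing the codeword
  from these bits each take time $O(n)$.
\end{enumerate}
\end{thrm}

Letting $\eps$ decrease to zero slowly enough with $n$ gives the final
assertion of \cite{MY}.

\begin{corol}
For any function $f(n)\to\infty$, the rate $R_{\mathrm{BEQ}}(0)$ is
achieved, with vanishing failure probability, by a sequence of linear
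codes which are iteratively encoded, and decoded, in time $O(nf(n))$.
\end{corol}

\section{Concluding Remarks}
\label{sec:conc}

In this paper we derived the duality between iterative erasure decoding
and quantization from one matrix product, and we obtained codes
approaching the rate-distortion limit from two union bounds.  The price
of the short construction is its dependence on the gap $\eps$, which the
statements in \cite{MY} leave unspecified.  Our blocks have length
$b=O(\eps^{-2}\log(1/\eps))$ for small $\eps$, and our bound on the degree
is exponential in $b$.  This need not affect the running time.  The proof
uses at most $b$ of the short checks in each block, and finding them by
Gaussian elimination, instead of storing them all, gives total time
$O(nb^2)$.  Irregular codes \cite{LMSS,OS} remain the better choice when
constants matter.  Since Theorem~\ref{th:iter} holds for every $H$, it
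transfers their performance to the BEQ exactly as in \cite{MY}.

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $H_S$ consist of the columns indexed by $S$.  Statement (b) says that
no nonzero word of $\C$ is supported in $S$, that is, $H_S$ has column rank
$|S|$.  Statement (c) says that the rows of $H_S$ span all vectors of
length $|S|$, that is, $H_S$ has row rank $|S|$.  Both are equivalent
to~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iter}]
(a) By the choice of rows in \alg{Peel}, $h_su_{j_t}$ is $0$ for $s<t$ and
$1$ for $s=t$.  So $P_1,\dots,P_{t-1}$ fix $u_{j_t}$ and $P_t$ sends it to
zero, which gives
\begin{equation}
\label{eq:key}
Pu_j=0\quad\text{for all }j\in S .
\end{equation}
Every $P_t$ fixes $x$, since $h_tx=0$, and $y$ differs from $x$ only on $S$.
Hence the decoder returns $Py=Px=x$.  The quantizer maintains $r=z+wH$ and
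turns the initial $r$ into $rP$, which vanishes on $S$ by \eqref{eq:key}.
Hence the final $wH$ matches $z$.

(b) If \alg{Peel} fails, the positions which remain form a stopping set.
Conversely, it can never remove a first position from a stopping set
$T\subseteq S$, because the row used would isolate that position in $T$.

(c) Keep for each row the number of its ones in the remaining positions,
together with a linked list of the rows whose count is one.  Removing
$j_t$ takes one scan of its column.  Finding $j_t$ and applying $P_t$ each
take one scan of row $i_t$.  No row is chosen twice, since its count drops
to zero.  Initialization also costs $O(n+|H|)$, and $|H|\le nd$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gal}]
Take four independent uniformly random partitions of the positions into
$N=n/g$ numbered groups of size $g$, and let the rows be the indicator
vectors of the groups.  We use the bound
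$\sum_{i\le\alpha}\binom{M}{i}\le(3M/\alpha)^{\alpha}$ for real
$0<\alpha\le M$, which holds because $(\alpha/M)^\alpha$ times the sum is
at most $(1+\alpha/M)^M\le3^\alpha$.

A stopping set of size $s\le n/(14g^2)$ meets at most $s/2$ groups of each
partition.  In one partition there are at most $(6N/s)^{s/2}$ ways to name
these groups, and they cover a given set of size $s$ with probability at
most $(s/(2N))^s$.  The product of these bounds is $(3s/(2N))^{s/2}$.  So
the expected number of stopping sets of size $s$ is at most
\[
\left(\frac{3n}{s}\right)^{s}\left(\frac{3s}{2N}\right)^{2s}
=\left(\frac{27g^2s}{4n}\right)^{s}<2^{-s}.
\]
The sum over $s\ge1$ is less than one, so some outcome has no such set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Put $\eta=\eps/4$, $g=\lceil4/\eta\rceil$ and $\delta=1/(14g^2)$.  We use
Hoeffding's inequality \cite{Hoeffding}: a sum of $M$ independent
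indicators exceeds its mean by more than $\gamma M$ with probability at
most $\exp(-2\gamma^2M)$.

We first choose the short code.  Let $A$ be a uniformly random
$a\times b$ matrix with $a=\lceil(p+\eta)b\rceil$.  Call a block $B$ of $b$
positions \emph{bad} if the columns of $A$ indexed by $S\cap B$ are
dependent.  Each nonempty set of columns sums to zero with probability
$2^{-a}$.  Separating the case $|S\cap B|>(p+\eta/2)b$, we get
\[
\Pr[B\text{ is bad}]\le\exp(-\eta^2b/2)+2^{-\eta b/2}.
\]
Fix $b\ge1/\eta$ making the right side at most $\delta/2$.  Then fix an $A$
for which this bound holds over the choice of $S$ alone.

Suppose that $bg$ divides $n$, and cut the positions into $n/b$ blocks.
Let $H$ consist of all nonzero vectors in the row space of $A$, placed on
each block in turn, followed by the rows from Lemma~\ref{lem:gal}.  Its
degrees are at most $d=\max(g,2^b+4)$.

(a) Blocks are bad independently, so with probability at least
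$1-\exp(-\delta^2n/(2b))$ the bad blocks contain at most $\delta n$
positions.  Assume this happens.  If $B$ is not bad, Theorem~\ref{th:opt}(c)
applied to $A$ shows that each $j\in S\cap B$ is isolated in $S$ by a row
of $H$, so $j$ belongs to no stopping set inside $S$.  Any stopping set
inside $S$ therefore has size at most $\delta n$, and Lemma~\ref{lem:gal}
rules this out.  By Theorem~\ref{th:iter}, the quantizer finds a match
$wH$ in time $O(n)$.

(b) Let $G$ consist of one copy of $A$ on each block and the rows from
Lemma~\ref{lem:gal}.  It has $n(a/b+4/g)\le(p+3\eta)n$ rows, of bounded
weight.  Each row of $H$ is either a row of $G$ or a sum of rows from one
copy of $A$, so a constant size table converts $w$ in time $O(n)$ into a
vector $v$ with $vG=wH$.  The encoder sends $v$, and the decoder computes
$vG$ in time $O(n)$.

For general $n$, give each of the fewer than $bg$ leftover positions its
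own row of weight one in $H$ and $G$.  These positions lie in no stopping
set and cost at most $\eta n$ bits when $n$ is large.  The theorem follows
with $c=\delta^2/(4b)$.
\end{proof}

\end{document}
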